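\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title{A Sharp Criterion for Smooth Transonic Flows\\ with a Straight Sonic Line in De Laval Nozzles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study smooth transonic potential flows near the throat of a plane symmetric de Laval nozzle, with the throat as sonic curve. Wang and Xin constructed such a flow when the wall $y=f(x)$ satisfies $f''(x)\asymp|x|^\lambda$ with $\lambda>2$. Its acceleration is Lipschitz continuous, and its speed leaves the sonic value at the rate $\sqrt{f(x)-f(0)}$. For an arbitrary $C^\infty$ de Laval wall we prove that a flow with these properties exists if and only if
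\[
f''(0)=0\quad\text{and}\quad(\gamma+1)f(0)^3f^{(4)}(0)<\tfrac1{54}\,\mathrm B\big(\tfrac12,\tfrac13\big)^3=1.378\ldots,
\]
where $\gamma$ is the adiabatic exponent and $\mathrm B$ is the beta function. Above this threshold the problem has no solution, even with a merely continuous velocity. The existence theorem also covers walls of finite smoothness and needs no size restriction on the divergent wall. Uniqueness holds without any prescribed rate at the sonic line.

\medskip\noindent
{\sl MR Subject Classification:} 76H05, 35M12, 76N10
\end{abstract}

\tableofcontents

\section{Introduction}

We consider steady, isentropic and irrotational flows of a polytropic gas in a plane de Laval nozzle. Our question is for which walls the gas can pass smoothly from subsonic to supersonic speed across the throat.

The first transonic nozzle flows, due to Meyer and Taylor, were special solutions whose walls were read off as streamlines; see \cite{Bers}. Special flows with a straight sonic line are also classical. Ovsiannikov \cite{Ovs} found that a jet with a sonic free boundary becomes uniform along a straight line at a finite distance. A recent study of such flows and their sonic streamlines is \cite{KTS}.

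For a nozzle given in advance, the basic results are those of Wang and Xin \cite{WX}, published in \cite{WX16,WX19}. They showed that a smooth flow of Meyer type is unstable under $C^1$ changes of the wall unless the velocity is normal to the sonic curve everywhere. In that case the sonic curve is the throat. They constructed such a flow in a short nozzle whose wall satisfies $f''(x)\asymp|x|^{\lambda_\pm}$ for $\pm x>0$, with $\lambda_\pm>2$, and they observed that $f''(x)=O(x^2)$ is necessary for a $C^2$ velocity. The flow was continued downstream along convex walls in \cite{WX15}.

Two later papers bear on the critical order $\lambda=2$. For subsonic-sonic flows, Wang and Xin \cite{WX21} proved that the whole throat is sonic exactly when the height of the nozzle does not exceed a critical value. This value depends on the length and shape of the nozzle, and it is positive precisely for suitably flat throats. Wang \cite{W22} studied smooth sonic-supersonic flows in a class of divergent nozzles of critical order. To our knowledge, the exact threshold for the transonic problem has not been determined. In the quasi-one-dimensional model there is no such threshold \cite{WengXin}.

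We now describe the setting. The nozzle is symmetric about the $x$-axis, and its upper wall is $y=f(x)$, where
\begin{equation}\label{laval}
f\in C^1([-L,L]),\qquad f(0)>0,\qquad xf'(x)>0\quad\text{for }x\ne0.
\end{equation}
We write $F=f-f(0)$. In units in which the critical speed and the critical density equal $1$, the velocity potential satisfies
\begin{equation}\label{pot}
\dv(\rho\nabla\varphi)=0,\qquad
\rho=\Big(\frac{\gamma+1}2-\frac{\gamma-1}2q^2\Big)^{1/(\gamma-1)},\qquad q=|\nabla\varphi|,
\end{equation}
with $\gamma>1$. The flow of \cite{WX} has Lipschitz acceleration and satisfies $|q-1|\asymp\sqrt F$. We prove that, for any $C^\infty$ wall satisfying \eqref{laval}, such a flow exists near the throat if and only if
\begin{equation}\label{crit}
f''(0)=0\quad\text{and}\quad(\gamma+1)f(0)^3f^{(4)}(0)<\frac1{54}\,\mathrm B\Big(\frac12,\frac13\Big)^3 .
\end{equation}
Neither convexity nor a finite order of vanishing is assumed. The criterion follows from an existence theorem for walls of finite smoothness, which covers the walls and inlets of \cite{WX}, and from a nonexistence theorem for $C^1$ walls.

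The main difficulty is that, when $f^{(4)}(0)>0$, the variation of $q$ across the nozzle is as large as $q-1$ itself. The flow is then not a perturbation of a one-dimensional flow. In the convergent part we bound the displacement of the streamlines by barriers of the form $F(x)G(\psi)$. The profiles $G$ come from the classical separated solutions of the transonic small disturbance equation. The extreme profile is sonic on the wall, like Ovsiannikov's jet, and it yields the constant in \eqref{crit}. Sliding it slowly across the nozzle gives nonexistence.

In the divergent part a characteristic is reflected infinitely often as it is traced back to the throat. We start from a slightly supersonic uniform state and obtain estimates that do not depend on the number of reflections. These rest on Lax's Riccati equations \cite{Lax} and on the fact, used in \cite{WX15}, that a convex wall reflects expansion waves as expansion waves. For uniqueness we use the relative entropy method of Dafermos and DiPerna \cite{Daf,DiP}.

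In \S2 we introduce the profiles and prove nonexistence. The problem and the main results are stated in \S3. The convergent and divergent parts of the nozzle are treated in \S4 and \S5.

\section{Straight sonic lines and an obstruction at the throat}

Equation \eqref{pot} is invariant under dilations, so we take $f(0)=1$ in all proofs. We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ for $X\lesssim Y\lesssim X$.

\subsection{Governing equations}

Let $(u,v)=\nabla\varphi=q(\cos\theta,\sin\theta)$, and let $M=q\rho^{(1-\gamma)/2}$ be the Mach number. The stream function is defined by $\nabla\psi=(-\rho v,\rho u)$ and $\psi=0$ on the axis. Set
\[
\sigma=\int_q^1\frac{\rho}{q}\,dq,\qquad W=\int_q^1\frac{1-M^2}{\rho q}\,dq,\qquad K=\frac{dW}{d\sigma}=\frac{1-M^2}{\rho^2}.
\]
Where $q>0$ we may use $(\varphi,\psi)$ as coordinates, and \eqref{pot} becomes the Chaplygin system \cite{Bers}
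\begin{equation}\label{chap}
\theta_\varphi=-\sigma_\psi,\qquad\theta_\psi=W_\varphi .
\end{equation}
We have $d(\rho q)/dq=\rho(1-M^2)$. Hence $dW=q\,d(1/(\rho q))$ and, as $q\to1$,
\begin{equation}\label{asym}
\sigma\sim1-q,\qquad K\sim1-M^2\sim(\gamma+1)(1-q),\qquad W\sim1-\rho q\sim\frac{\gamma+1}2(1-q)^2.
\end{equation}

\subsection{A family of profiles}

For $\mu\ge1$ define an odd increasing function $G_\mu:[-1,1]\to[-1,1]$ by
\[
\int_0^{G_\mu(t)}(\mu^2-s^2)^{-2/3}\,ds=I_\mu t,\qquad I_\mu=\int_0^1(\mu^2-s^2)^{-2/3}\,ds .
\]
Put $\kappa_\mu=\frac13(2I_\mu)^{3/2}$, which is continuous in $\mu$, and
\[
\kappa_*=\kappa_1=\frac13\,\mathrm B\Big(\frac12,\frac13\Big)^{3/2}=2.875\ldots,\qquad A_*=\frac{\kappa_*^2}{144}.
\]

\begin{lemma}\label{profile}
The function $G_\mu$ belongs to $C^2([-1,1])$ and satisfies
\begin{equation}\label{ode}
G_\mu''+\kappa_\mu\sqrt{2G_\mu'}\;G_\mu=0,\qquad G_\mu(0)=0,\quad G_\mu(1)=1 .
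\end{equation}
If $\mu>1$, then $G_\mu'>0$ on $[-1,1]$, whereas $G_1'(\pm1)=G_1''(\pm1)=0$. Moreover, $G_\mu(1/2)>3/4$ for $\mu$ close to $1$.
\end{lemma}

\begin{proof}
We have $G_\mu'=I_\mu(\mu^2-G_\mu^2)^{2/3}$ and $G_\mu''=-\frac43I_\mu^2(\mu^2-G_\mu^2)^{1/3}G_\mu$. This gives every assertion but the last. That one follows by continuity in $\mu$ from
\[
\int_0^{3/4}(1-s^2)^{-2/3}ds\le\tfrac12\log7<1<3\cdot2^{-4/3}\le\int_{3/4}^1(1-s^2)^{-2/3}ds .\qedhere
\]
\end{proof}

\subsection{Nonexistence above the threshold}

The following result is local and involves no condition at an inlet.

\begin{theorem}\label{non}
Let $f$ satisfy \eqref{laval}, and put
\[
A_0=\liminf_{x\to0^-}\frac{(\gamma+1)f(0)^3F(x)}{x^4}\in[0,\infty].
\]
Let $D=\{-d_0<x<0,\ 0<y<f(x)\}$ with $0<d_0\le L$. Suppose that $\varphi\in C^1(\overline D)$ is a weak solution of \eqref{pot} with $q<1$ in $D$, that the velocity is tangent to the wall and the axis, and that $\nabla\varphi=(1,0)$ on $x=0$. Then $A_0\le A_*$. If $A_0=A_*$, then $\inf_D(1-q)/\sqrt F=0$.
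\end{theorem}

\begin{proof}
We may assume $A_0\ge A_*$ and $\varphi=0$ on the throat. By ellipticity, $\varphi$ is smooth in $D$. Near the throat $\psi_y>0$ and $\varphi=x(1+o(1))$. So for small $d$ the flow is defined on the rectangle $R=[-d,0]\times[0,1]$ of the potential plane. Set
\[
Z(\varphi,\psi)=(\gamma+1)\int_0^\psi W(\varphi,\psi')\,d\psi'\ge0 .
\]
By \eqref{chap}, $Z\in C^1(R)$ and $Z_\varphi=(\gamma+1)\theta$. In particular $Z=Z_\varphi=0$ on $\varphi=0$. Inside $R$, \eqref{chap} and \eqref{asym} give
\begin{equation}\label{Zeq}
Z_\psi>0,\qquad KZ_{\varphi\varphi}+Z_{\psi\psi}=0,\qquad K=\eta\sqrt{2Z_\psi},
\end{equation}
where $\eta\to1$ uniformly as $d\to0$. On the wall $\theta=\arctan f'$ and $d\varphi=q\sqrt{1+f'^2}\,dx$. Thus $Z=(\gamma+1)F(x)(1+o(1))$ there, and
\begin{equation}\label{Zwall}
\liminf_{\varphi\to0^-}\varphi^{-4}Z(\varphi,1)=A_0 .
\end{equation}

\emph{Step 1. A barrier.} Take $0<A<A_0$ and $h>0$ with $Ah^3>A_*$. Extend $G_1$ by $\pm1$ to a $C^2$ function on $\mathbb R$. For small $t_0\in(0,h)$ put
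\[
\nu=G_1(t_0/h),\qquad G(t)=\frac{G_1((t-t_0)/h)+\nu}{1+\nu},\qquad k_1=\kappa_*h^{-3/2}\sqrt{1+\nu}.
\]
We take $t_0$ so small that $k_1<12\sqrt A$. The function $G$ is nondecreasing, $G(0)=0$, and $G=1$ on $[h+t_0,\infty)$. By \eqref{ode},
\[
G''=-k_1\sqrt{2G'}\Big(G-\frac\nu{1+\nu}\Big).
\]
Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $0<\delta<1$ let $\tau(\varphi)=\chi(\delta\log(d/|\varphi|))$ and $\varphi_1=-de^{-1/\delta}$. Then $\tau(-d)=1$, $\tau=0$ on $[\varphi_1,0]$, and $|\varphi\tau'|+|\varphi^2\tau''|\lesssim\delta$. For $0\le s\le|\varphi_1|$ define
\[
V(\varphi,\psi)=A(s-\varphi)^4G(\psi-\tau(\varphi)).
\]
Since $s-\varphi\le2|\varphi|$ on $[-d,\varphi_1]$, we have $V_{\varphi\varphi}\ge12A(s-\varphi)^2(G-C\delta)$, with $C$ independent of $\delta$, $d$ and $s$. Fix $\delta$ so that $24\sqrt A\,C\delta<k_1\nu/(1+\nu)$. Then fix $d$ so small that $k_1/(12\sqrt A)\le\eta\le2$ and
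\begin{equation}\label{strict}
Z(\varphi,1)>A\varphi^4\qquad\text{for }-d\le\varphi<0 .
\end{equation}

Suppose that $Z-V$ has a negative minimum at an interior point of $R$. There $G>0$ and $V_\psi=Z_\psi>0$, so
\[
KV_{\varphi\varphi}+V_{\psi\psi}\ge A(s-\varphi)^4\sqrt{2G'}\Big(12\eta\sqrt A\,(G-C\delta)-k_1G+\frac{k_1\nu}{1+\nu}\Big)>0 .
\]
This contradicts \eqref{Zeq}. On $\varphi=-d$ and on $\psi=0$ we have $V\le0\le Z$. Hence a negative minimum of $Z-V$ can occur only on $\psi=1$ or on $\varphi=0$.

\emph{Step 2. The case $A_0>A_*$.} Now we can arrange $h+t_0<1$. By \eqref{strict} we can choose $s>0$ so small that $V\le Z$ on $[-d,\varphi_1]\times\{1\}$. For $\varphi_1<\varphi<0$ the function $Z-V$ is strictly increasing in $\psi\in[h+t_0,1]$, so it has no minimum at $(\varphi,1)$. At a point of $\varphi=0$ where $Z-V<0$ we have $(Z-V)_\varphi=4As^3G>0$, so this point is not a minimum either. Therefore $Z\ge V$ in $R$. But $(Z-V)(0,1)=-As^4<0$, a contradiction.

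\emph{Step 3. The case $A_0=A_*$.} Take $s=0$. Then $V\le Z$ on all of $\partial R$, so $Z\ge A\varphi^4G(\psi)$ for $\varphi\ge\varphi_1$. Letting $A\uparrow A_*$, $h\downarrow1$ and $t_0\downarrow0$, we obtain
\[
\liminf_{\varphi\to0^-}\varphi^{-4}Z(\varphi,\psi)\ge A_*G_1(\psi),\qquad0<\psi<1 .
\]
If $1-q\gtrsim\sqrt F$, then $Z_\psi\ge c\varphi^4$ near the throat for some $c>0$. Then \eqref{Zwall} gives $A_*\ge A_*G_1(\psi)+c(1-\psi)$ for all $\psi\in(0,1)$. This contradicts $G_1(1)=1$ and $G_1'(1)=0$.
\end{proof}

\section{Formulation of the transonic flow problem and main results}

\subsection{Formulation of the problem}

We follow \cite[\S3]{WX}. The wall is cut off at $l_-<0<l_+$. The inlet is a curve $x=g(y)$, $0\le y\le f(l_-)$. We call it \emph{admissible} if $g\in C^{3,\alpha}$ for some $\alpha\in(0,1)$ and
\begin{gather}
g'(0)=0,\qquad g(f(l_-))=l_-,\qquad g'(f(l_-))=-f'(l_-),\label{in1}\\
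\frac1{2R_0}\le\Big(\frac{g'}{\sqrt{1+g'^2}}\Big)'\le\frac3{2R_0},\qquad R_0=\frac{f(l_-)\sqrt{1+f'(l_-)^2}}{|f'(l_-)|}.\label{in2}
\end{gather}
An example is the circular arc of radius $R_0$ that is orthogonal to the wall and the axis. These are the inlets of \cite{WX}, without the smallness condition imposed there on the derivative of the curvature.

The outlet is a free $C^1$ curve $x=g_+(y)>0$ joining the axis to $(l_+,f(l_+))$. Let $\Omega$ be the domain enclosed by the wall, the axis, the inlet and the outlet, and let $\Omega_\pm=\Omega\cap\{\pm x>0\}$. The problem is
\begin{equation}\label{P}
\left\{\begin{aligned}
&\dv(\rho\nabla\varphi)=0&&\text{in }\Omega,\\
&\partial_n\varphi=0&&\text{on the wall and the axis},\\
&\varphi=C_{\rm in},\quad\varphi=C_{\rm out}&&\text{on the inlet and the outlet, respectively},\\
&\varphi=0,\quad\nabla\varphi=(1,0)&&\text{on the throat }x=0,\\
&\pm(q-1)>0&&\text{in }\Omega_\pm,
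\end{aligned}\right.
\end{equation}
where $n$ is the outer normal and the constants $C_{\rm in}$, $C_{\rm out}$ are free.

\begin{definition}
A \emph{solution} is a function $\varphi\in C^1(\overline\Omega)\cap C^{1,1}_{\rm loc}(\Omega_+)$ with $\rho>0$ on $\overline\Omega$ that satisfies \eqref{P}, the equation being understood weakly. It is \emph{smooth} if it is locally of class $C^{2,1}$ on $\overline\Omega$ minus the two endpoints of the inlet. It is \emph{nondegenerate} if, for some $C>0$,
\begin{equation}\label{nd}
C^{-1}\sqrt{F(x)}\le|q(x,y)-1|\le C\sqrt{F(x)}\qquad\text{in }\overline\Omega .
\end{equation}
\end{definition}

For the walls of \cite{WX}, \eqref{nd} is the two-sided estimate $|q-1|\asymp|\varphi|^{\lambda_\pm/2+1}$ in the main theorem of that paper. Unlike \cite{WX}, we make no claim about third derivatives at the two corners of the inlet. Their boundedness is a matter of corner compatibility conditions and is unrelated to the sonic line.

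\subsection{Main results}

For the convergent wall we assume
\begin{itemize}
\item[(C)] $f\in C^{3,1}([-L,0])$ and $\displaystyle\limsup_{x\to0^-}\kappa(x)<\kappa_*$, where $\displaystyle\kappa(x)=\sqrt{(\gamma+1)f(0)^3}\,\frac{f''(x)}{\sqrt{F(x)}}$.
\end{itemize}
For the divergent wall we assume one of the following:
\begin{itemize}
\item[(D1)] $f\in C^3([0,L])$, $f''(0)=0$, $f''\ge0$, and $x|f'''(x)|\le C\sqrt{F(x)}$ for some $C$;
\item[(D2)] $f\in C^\infty([0,L])$ and $f^{(i)}(0)=0$ for all $i\ge1$.
\end{itemize}
The constant in (D1) may be arbitrarily large.

\begin{theorem}\label{main}
Let $f$ satisfy \eqref{laval}, {\rm(C)}, and either {\rm(D1)} or {\rm(D2)}. There is $l_0>0$ such that, for $0<\pm l_\pm\le l_0$ and every admissible inlet, problem \eqref{P} has exactly one solution. This solution is smooth and nondegenerate, and $|\nabla^2\varphi|\lesssim F^{1/4}$ near the throat.
\end{theorem}

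Together with Theorem \ref{non}, this gives the classification of smooth walls.

\begin{theorem}\label{class}
Let $f\in C^\infty([-L,L])$ satisfy \eqref{laval}. The following are equivalent.
\begin{itemize}
\item[\rm(i)] Condition \eqref{crit} holds.
\item[\rm(ii)] For all small $|l_\pm|$ and all admissible inlets, \eqref{P} has exactly one solution, and this solution is smooth and nondegenerate.
\item[\rm(iii)] For some $l_\pm$ and some inlet, \eqref{P} has a nondegenerate solution.
\end{itemize}
If $f''(0)>0$, or if $(\gamma+1)f(0)^3f^{(4)}(0)>\mathrm B(\frac12,\frac13)^3/54$, then \eqref{P} has no solution for any $l_\pm$ and any inlet.
\end{theorem}

\begin{remark}
The walls of \cite{WX} satisfy (D1), and they satisfy (C) with $\kappa(x)\to0$. More generally, let $f''(x)=\delta_\pm|x|^{\lambda_\pm}$ for $\pm x>0$, where $\delta_\pm>0$, $\lambda_-\ge0$ and $\lambda_+\ge2$. By Theorems \ref{non} and \ref{main}, a nondegenerate solution exists in a short nozzle if and only if
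\[
\lambda_->2,\qquad\text{or}\qquad\lambda_-=2\ \text{ and }\ (\gamma+1)f(0)^3\delta_-<\tfrac1{108}\,\mathrm B\big(\tfrac12,\tfrac13\big)^3 .
\]
\end{remark}

\begin{remark}
The regularity at the throat is optimal. If $f^{(4)}(0)>0$, then \eqref{nd} shows that $(q-1)/(x|x|)$ lies between two positive constants, so $q\notin C^2$.
\end{remark}

\begin{remark}
When equality holds in the second condition of \eqref{crit}, nondegenerate solutions are excluded, but we do not decide whether a degenerate one exists. Theorem \ref{non} says nothing about flows with a curved sonic line.
\end{remark}

\subsection{Estimates for the wall and proof of Theorem \ref{class}}

For a small parameter $\eps>0$ we put
\[
m=1-\eps,\qquad\ell(x)=(F(x)+\eps)^{1/4},\qquad\Theta=\arctan f',\qquad\omega=\frac{f''}{(1+f'^2)^{3/2}} .
\]
Thus $f=m+\ell^4$. Both halves of the flow will be limits of flows with the subcritical mass flux $m$. From now on, implicit constants do not depend on $\eps$.

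\begin{lemma}\label{wall}
After reducing $L$, the following hold on the relevant side of the throat.
\begin{itemize}
\item[\rm(i)] Under {\rm(C)}, $|F^{(i)}|\lesssim F^{1-i/4}$ for $1\le i\le4$.
\item[\rm(ii)] Under {\rm(D1)}, $|F^{(i)}|\lesssim F^{1-i/4}$ for $1\le i\le3$, and $|F'''(t)|\lesssim\sqrt{F(x)/(xt)}$ for $0<t\le x$.
\item[\rm(iii)] Under {\rm(D2)}, $|F^{(i)}|\lesssim F^{31/32}$ for $1\le i\le3$.
\end{itemize}
In each case $F''(0)=F'''(0)=0$ and $|\ell'|\lesssim1$.
\end{lemma}

\begin{proof}
If $F''\le C\sqrt F$, then multiplying by $|F'|$ and integrating gives $F'^2\lesssim F^{3/2}$, and hence $F\lesssim x^4$. We also use the interpolation inequality
\[
h^i\sup_J|F^{(i)}|\le C_N\Big(\sup_J|F|+h^N\sup_J|F^{(N)}|\Big),\qquad i\le N,
\]
on intervals $J$ of length $h$.

For (i) take $N=4$ and $J=[x,x+cF(x)^{1/4}]$, which lies in $[x,0]$ if $c$ is small. For (iii) extend $F$ by zero to $x<0$, and take $N=96$ and $J=[x-F(x)^{1/96},x]$. In both cases $0\le F\le F(x)$ on $J$.

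In case (ii), convexity gives $F(t)\le F(x)t/x$. This proves the bound for $F'''(t)$, and integrating it gives $F''\lesssim\sqrt F$. Then $F'\lesssim F^{3/4}$ and $|F'''|\lesssim\sqrt F/x\lesssim F^{1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}, assuming Theorem \ref{main}]
If $f''(0)>0$, then $A_0=\infty$. Otherwise \eqref{laval} gives $f''(0)=f'''(0)=0$, and so $24A_0=(\gamma+1)f(0)^3f^{(4)}(0)$. Since $24A_*=\mathrm B(\frac12,\frac13)^3/54$, condition \eqref{crit} means $A_0<A_*$. Theorem \ref{non} therefore gives the last assertion and shows that (iii) implies (i). Clearly (ii) implies (iii).

Assume (i). If $F$ vanishes to finite order at $0$, this order is even and at least $4$. Then $\kappa(x)\to12\sqrt{A_0}<\kappa_*$, and (D1) holds for small $L$. If $F$ vanishes to infinite order, then (D2) holds, and Lemma \ref{wall}(iii) applied to $F(-x)$ gives $\kappa(x)\to0$. In both cases Theorem \ref{main} yields (ii).
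\end{proof}

\section{Subsonic-sonic flows in the convergent part}

In this section we assume (C). Let $Q$ be the inverse of $q\mapsto\rho q$ on $[0,1]$. The stream function of the approximate flow is to solve
\begin{equation}\label{S}
\left\{\begin{aligned}
&\dv\Big(Q(|\nabla\psi|)\frac{\nabla\psi}{|\nabla\psi|}\Big)=0\quad\text{in }\Omega_-,\\
&\psi=0\ \text{ on the axis},\qquad\psi=m\ \text{ on the wall},\\
&\partial_n\psi=0\ \text{ on the inlet and the throat}.
\end{aligned}\right.
\end{equation}

\subsection{Barriers}

\begin{lemma}\label{barrier}
If $|l_-|$ and $\eps$ are small, then for every admissible inlet \eqref{S} has a subsolution $\underline\psi$ and a supersolution $\overline\psi$ in $C^2(\overline\Omega_-)$. Both take the prescribed values on the axis and the wall, both have positive $y$-derivative, and
\[
1-|\nabla\underline\psi|\asymp\ell^4,\qquad1-|\nabla\overline\psi|\asymp\ell^4 .
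\]
\end{lemma}

\begin{proof}
Here $o(1)$ refers to $|l_-|+\eps\to0$ and is uniform in the point and the inlet. Note that $\overline\Omega_-\subset\{2l_-\le x\le0,\ 0\le y\le f(x)\}$ for small $|l_-|$.

Let $G\in C^2([0,1])$ satisfy $G(0)=0$, $G(1)=1$, $G'>0$ and $|G''|\lesssim G$. Define $z=\psi_G(x,y)\in[0,m]$ by
\[
y=Y(x,z):=z+\ell(x)^4G(z/m).
\]
Then $\nabla\psi_G=(-Y_x,1)/Y_z$ and $Y_x=F'G=O(\ell^3)$. By \eqref{asym}, the gradient and the corresponding subsonic Mach number satisfy
\[
1-|\nabla\psi_G|=\ell^4(G'+o(1)),\qquad1-M^2=\ell^2\big(\sqrt{2(\gamma+1)G'}+o(1)\big).
\]
The operator in \eqref{S} is a positive multiple of $\Delta\psi-M^2\nabla^2\psi[e,e]$, where $e$ is a unit vector orthogonal to $\nabla\psi$. Applied to $\psi_G$, it is therefore a negative multiple of
\begin{equation}\label{MY}
\begin{split}
&\Big(1-\frac{M^2}{1+Y_x^2}\Big)Y_{xx}-\frac{2Y_x}{Y_z}Y_{xz}+\frac{1+Y_x^2}{Y_z^2}Y_{zz}\\
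&\qquad=\ell^4\Big(G''+\frac{\sqrt{\gamma+1}\,F''}{\ell^2}\sqrt{2G'}\,G+o(1)\,G\Big).
\end{split}
\end{equation}
By (C) and Lemma \ref{wall}, near the throat we have $-C\le\sqrt{\gamma+1}\,F''/\ell^2\le k_0$ for some $k_0\in(0,\kappa_*)$. Using Lemma \ref{profile}, choose $\mu>1$ with $\kappa_\mu>k_0$ and $G_\mu(1/2)>3/4$. Then \eqref{MY} is nonpositive for $G=G^+:=G_\mu$. For $G=G^-:=\sinh(\Lambda t)/\sinh\Lambda$ we have $G''=\Lambda^2G$ and $G'\le\Lambda\coth\Lambda$. So for a large fixed $\Lambda$, \eqref{MY} is nonnegative and $G^-(1/2)<1/4$. We set $\underline\psi=\psi_{G^+}$ and $\overline\psi=\psi_{G^-}$.

It remains to check the normal derivatives. They vanish on the throat. On the inlet, $\partial_n\psi_G$ has the sign of
\[
N(t)=\frac{g'(y)-|F'(g(y))|\,G(z/m)}{|f'(l_-)|},\qquad t=\frac y{f(l_-)}\in[0,1].
\]
Let $S(t)=R_0g'/(f(l_-)\sqrt{1+g'^2})$. By \eqref{in1} and \eqref{in2}, $S(0)=0$, $S(1)=1$ and $|S'-1|\le\frac12$. Hence $|S-t|\le\frac12\min\{t,1-t\}$.

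Along the inlet, $g'$ and $g''$ are $O(|f'(l_-)|)$, $F''=o(1)$, and $d(z/m)/dt=1+o(1)$. Therefore $N-(S-G)$ is $o(1)$ in $C^1([0,1])$. It vanishes at both endpoints, so
\[
N=S-G+o(1)\min\{t,1-t\}.
\]
Since $G^+$ is concave and $G^-$ is convex, their values at $1/2$ give a constant $c>\frac12$ with $\pm(G^\pm-t)\ge c\min\{t,1-t\}$. Thus $\partial_n\underline\psi\le0\le\partial_n\overline\psi$ on the inlet.
\end{proof}

\subsection{Subsonic approximations}

We now fix $l_-$ and the inlet. Constants may depend on them.

\begin{lemma}\label{approx}
Problem \eqref{S} has a solution $\psi\in C^1(\overline\Omega_-)$ that is $C^2$ except at the upper end of the inlet and $C^{3,\alpha}$ except at its two ends. It satisfies $|\nabla\psi|<1$ and $\psi_y>0$ in $\overline\Omega_-$, and $1-q\asymp\ell^2$ on the wall.
\end{lemma}

\begin{proof}
We use the classical subsonic truncation (see \cite{Bers}). Let $j_\eps<1$ bound the gradients of both barriers. Modify $Q$ on $(j_\eps,\infty)$ so that it is smooth and $Q'$ lies between two positive constants. The modified problem has a weak solution $\psi$, which minimizes a uniformly convex functional. By weak comparison, $\underline\psi\le\psi\le\overline\psi$.

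Reflect $\psi$ oddly in the axis and evenly in the throat. The reflected wall is $C^{3,1}$ by Lemma \ref{wall}, and the reflected inlet is $C^{2,1}$. The only remaining corners are the right angles between inlet and wall. Near such a corner, use arclength along the inlet and distance from it as coordinates, and reflect evenly in the inlet. This gives a uniformly elliptic equation in divergence form, with Lipschitz dependence on position and with constant Dirichlet data on a $C^{1,1}$ curve. Bounded weak solutions of such problems have a H\"older continuous gradient up to the boundary \cite{Lieb}. The rest of the asserted regularity follows from Schauder theory \cite{GT}.

The three functions $\underline\psi\le\psi\le\overline\psi$ agree on the wall and the axis. There $\psi_y>0$, and $|\nabla\psi|$ lies between $|\nabla\underline\psi|$ and $|\nabla\overline\psi|$. By \eqref{asym} this gives the estimate on the wall.

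Every directional derivative of $\psi$ obeys the strong maximum principle. So $|\nabla\psi|$ attains its maximum on the boundary of the reflected domain. On the inlet, differentiating the Neumann condition gives
\[
\partial_n|\nabla\psi|^2=-2g''(1+g'^2)^{-3/2}|\nabla\psi|^2,
\]
and $g''>0$. Hence the maximum is attained on the wall. Thus $|\nabla\psi|\le j_\eps$, and $\psi$ solves \eqref{S}.

Suppose that $\min\psi_y\le0$. This minimum is attained at an inner point of the inlet. There $g'\psi_{xy}+\psi_{yy}=0$, and $\psi_{xy}>0$ by Hopf's lemma. Differentiating $\psi_x=g'\psi_y$ along the inlet then gives $g'\psi_{xx}+\psi_{xy}=g''\psi_y$ at this point. Inserting these relations into the equation $a_{11}\psi_{xx}+2a_{12}\psi_{xy}+a_{22}\psi_{yy}=0$, we get
\[
0<(a_{11}-2a_{12}g'+a_{22}g'^2)\psi_{xy}=a_{11}g''\psi_y\le0,
\]
which is impossible.
\end{proof}

\subsection{Uniform estimates near the sonic state}

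Let $\varphi$ be the potential of this flow, with $\varphi=0$ on the throat.

\begin{proposition}\label{subest}
For small $\eps$ we have $1-q\asymp\ell(x)^2$ in $\overline\Omega_-$. In a neighborhood of the throat that does not depend on $\eps$, we have $|\nabla^2\varphi|\lesssim\ell(x)$ and $|\nabla^3\varphi|\lesssim1$.
\end{proposition}

\begin{proof}
The map $(\varphi,\psi)$ has positive Jacobian and sends $\partial\Omega_-$ bijectively onto the boundary of a rectangle $[\zeta,0]\times[0,m]$. So it gives global coordinates. Let $X(\varphi)$ be the abscissa on the wall. Then $X'=\cos\Theta(X)/q\asymp1$. Hence $|\zeta|\asymp1$, and $\hat\ell=\ell\circ X$ is uniformly Lipschitz.

Extend $\sigma$ and $\hat\ell$ evenly to $|\varphi|\le|\zeta|$, $|\psi|\le m$. By \eqref{chap} and Lemma \ref{approx},
\begin{equation}\label{sig}
(K(\sigma)\sigma_\varphi)_\varphi+\sigma_{\psi\psi}=0,\qquad\text{with}\quad\sigma_\psi=-\frac{\omega(X)}q\ \text{ and }\ \sigma\asymp\hat\ell^2\quad\text{on }\psi=m .
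\end{equation}
On the inlet $K\sigma_\varphi=\theta_\psi<0$. Fix $\varphi_0\in[\zeta,0]$ and put $\ell_0=\hat\ell(\varphi_0)$. There is $d>0$, independent of $\varphi_0$ and $\eps$, such that $2d\ell_0\le|\zeta|/4$ and $\ell_0/2\le\hat\ell\le2\ell_0$ for $|\varphi-\varphi_0|\le2d\ell_0$.

\emph{Step 1. The lower bound.} Let $w=\ell_0^2(1+\psi^2)-2(\varphi-\varphi_0)^2/d^2$. Let $\delta>0$ be the largest number with $\sigma\ge\delta w$, and consider a point of contact. If it lies on $|\psi|=m$, then $\delta\gtrsim1$. Otherwise it is an interior point, because the outer normal derivative of $\sigma-\delta w$ is positive on $|\varphi|=|\zeta|$.

At an interior contact point, if $\delta\le1$, we have $K(\sigma)\lesssim\delta\ell_0^2$, $|\sigma_\varphi|\lesssim\delta\ell_0$, $\sigma_{\varphi\varphi}\ge-4\delta/d^2$ and $\sigma_{\psi\psi}\ge2\delta\ell_0^2$. The equation gives $0\ge2\delta\ell_0^2-C\delta^2\ell_0^2$, so again $\delta\gtrsim1$. Hence $\sigma\gtrsim\hat\ell^2$ in the whole rectangle.

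\emph{Step 2. The upper bound for $\varphi_0\ge\zeta/2$.} We have $W\le1/(\rho q)-1$, and the integral of the right side over the throat with respect to $\psi$ is $1-m=\eps$. Also $\frac d{d\varphi}\int_0^mW\,d\psi=\Theta(X)$. Hence
\begin{equation}\label{Wint}
\int_0^mW\,d\psi\lesssim\hat\ell^4 .
\end{equation}
Choose $\sigma_0\asymp\ell_0^2$ that bounds $\sigma$ on the wall for $|\varphi-\varphi_0|\le2d\ell_0$, and put $h(\sigma)=(1-\sqrt{\sigma_0/\sigma})_+$. Let $\xi(\varphi)\ge0$ be a cutoff supported in this interval, equal to $1$ for $|\varphi-\varphi_0|\le d\ell_0$, with $|\xi''|\lesssim\ell_0^{-2}$. Testing \eqref{sig} with $\xi h(\sigma)$ and using \eqref{Wint}, we find
\[
\iint\xi h'(\sigma)(K\sigma_\varphi^2+\sigma_\psi^2)=\iint\xi''\int_0^\sigma hK\,d\sigma'\le\iint|\xi''|\,W\lesssim\ell_0^3 .
\]
The function $T=\max\{\sigma/\sigma_0,1\}^{1/4}$ satisfies $h'(\sigma)\sigma_\psi^2=8\sigma_0T_\psi^2$. So $\iint\xi T_\psi^2\lesssim\ell_0$. On each side of $\varphi_0$, within distance $d\ell_0$, there is therefore a cross section with $\int T_\psi^2\,d\psi\lesssim1$. Since $T=1$ on the wall, $\sigma\lesssim\ell_0^2$ on both sections. By the maximum principle the same bound holds between them. Thus $\sigma\asymp\hat\ell^2$ for $|\varphi|\le|\zeta|/2$.

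\emph{Step 3. Derivatives for $\varphi_0\ge\zeta/4$.} We rescale as in \cite[\S4.6]{WX}. The function $\hat\sigma(t,\psi)=\ell_0^{-2}\sigma(\varphi_0+\ell_0t,\psi)$, $|t|\le d$, satisfies $\hat\sigma\asymp1$ and
\[
(\hat K(\hat\sigma)\hat\sigma_t)_t+\hat\sigma_{\psi\psi}=0,\qquad\hat\sigma_\psi(t,m)=-\frac{\omega(X)}{\ell_0^2q},\qquad\hat K(s)=\ell_0^{-2}K(\ell_0^2s).
\]
On the range of $\hat\sigma$ we have $\hat K\asymp1$, and the derivatives of $\hat K$ are bounded. By Lemma \ref{wall}, $\ell_0^{-2}\omega$ is bounded in $C^{1,1}$ as a function of $x/\ell_0$, also after reflection in the throat. Moreover $\partial_t(X/\ell_0)=\cos\Theta(X)/q$, and $q$ is a smooth function of $\ell_0^2\hat\sigma$.

The boundary datum is bounded, so the De Giorgi estimate bounds $\hat\sigma$ in some $C^{\alpha'}$ on a smaller rectangle. The coefficient and the datum are then bounded in $C^{\alpha'}$, which gives a $C^{1,\alpha'}$ bound. Repeating the argument gives a $C^{2,\alpha'}$ bound. With \eqref{chap} and $\theta(\varphi,0)=0$ we obtain
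\begin{equation}\label{subder}
|\partial_\varphi^i\partial_\psi^j\sigma|\lesssim\hat\ell^{2-i},\qquad|\partial_\varphi^i\partial_\psi^j\theta|\lesssim\hat\ell^{3-i}\qquad(i+j\le2,\ \varphi\ge\zeta/4).
\end{equation}

\emph{Step 4. Return to the physical plane.} Since $x_\psi=-\sin\theta/(\rho q)$, \eqref{subder} gives
\[
|\ell(x)-\hat\ell(\varphi)|\lesssim|x-X(\varphi)|\lesssim\hat\ell(\varphi)^3 .
\]
So there is $d_1>0$ such that $\ell(x)\asymp\hat\ell(\varphi)$ for $\varphi\ge-d_1$ and all small $\eps$. Any point of $\Omega_-$ can be joined to the throat by a path of length $O(|x|)$, going first horizontally and then along the wall. Hence $|\varphi|\lesssim|x|$. It follows that $\{\varphi\ge-d_1\}$ contains a fixed neighborhood of the throat, and that $\ell(x)\asymp1\asymp\hat\ell(\varphi)$ on its complement. The proposition now follows from Steps 1--3.
\end{proof}

\subsection{Existence and uniqueness of the subsonic-sonic flow}

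\begin{theorem}\label{subthm}
For small $|l_-|$ and every admissible inlet, exactly one $\varphi\in C^1(\overline\Omega_-)$ satisfies the conditions of \eqref{P} that concern $\overline\Omega_-$. It is $C^{2,1}$ away from the ends of the inlet. It satisfies $1-q\asymp\sqrt F$ in $\overline\Omega_-$, and $|\nabla^2\varphi|\lesssim F^{1/4}$ near the throat.
\end{theorem}

\begin{proof}
By Proposition \ref{subest}, for each $d>0$ equation \eqref{S} is elliptic on $\{x\le-d\}$ uniformly in $\eps$. So the regularity estimates in Lemma \ref{approx} are uniform there. Near the throat, $\varphi$ is bounded in $C^3$. A subsequence therefore converges in $C^1(\overline\Omega_-)$ as $\eps\to0$, and the limit satisfies the equation, the boundary conditions and the stated estimates. On the throat $v=0$, $u\ge0$ and $q=1$.

Uniqueness follows as in \cite[\S4.5]{WX}. Two solutions differ by a constant on the inlet, and their normal mass fluxes agree on the rest of $\partial\Omega_-$. Hence
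\[
\int_{\Omega_-}(\rho_1\nabla\varphi_1-\rho_2\nabla\varphi_2)\cdot(\nabla\varphi_1-\nabla\varphi_2)=0 .
\]
The map $\xi\mapsto\rho(|\xi|)\xi$ is strictly monotone on the closed unit disc, so $\varphi_1=\varphi_2$.
\end{proof}

\section{Sonic-supersonic flows in the divergent part}

In this section we assume (D1) or (D2).

\subsection{Supersonic approximations}

For $q>1$ put
\[
H=\int_1^q\frac{\sqrt{M^2-1}}q\,dq,\qquad\beta=\frac\rho{\sqrt{M^2-1}},\qquad r=H+\theta,\qquad s=H-\theta,
\]
and $D_\pm=\partial_\varphi\pm\beta\partial_\psi$. Then \eqref{chap} reads
\begin{equation}\label{rs}
D_-r=0,\qquad D_+s=0 .
\end{equation}
We regard $q$ and $\beta$ as functions of $H$ and set $k=-(\sqrt\beta)'$. Near $H=0$, both $(q-1)H^{-2/3}$ and $\beta H^{1/3}$ are smooth positive functions of $H^{2/3}$. So we can fix a small $H_0>0$ such that, whenever $|\theta|\le H\le H_0$,
\begin{equation}\label{size}
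\beta\asymp H^{-1/3},\quad k\asymp H^{-7/6},\quad|k'|\lesssim H^{-13/6},\quad\frac1{\rho u}-1\asymp H^{4/3},\quad\frac{\beta|\tan\theta|}\rho\le\frac12 .
\end{equation}

We solve \eqref{rs} in the coordinates $(x,z)=(x,\psi)$, in which the condition on the wall is local. The symbols $\partial_\varphi$ and $\partial_\psi$ keep their meaning, so that
\begin{equation}\label{frame}
\partial_\varphi=\frac{\cos\theta}q\,\partial_x,\qquad\partial_z=\partial_\psi+\frac{\tan\theta}\rho\,\partial_\varphi .
\end{equation}
By \eqref{size}, $D_\pm x\asymp1$, and the characteristics have slopes $|dz/dx|\asymp H^{-1/3}$. Let $q_\eps>1$ be the speed with $\rho q=m$. On the strip $x\ge0$, $0\le z\le m$ we impose
\begin{equation}\label{data}
r=s=H(q_\eps)\ \text{ at }x=0,\qquad s=r\ \text{ at }z=0,\qquad r=s+2\Theta(x)\ \text{ at }z=m .
\end{equation}

By Lemma \ref{wall}, $\Theta\in C^2$ and $\Theta(0)=\Theta'(0)=\Theta''(0)=0$, so the data are compatible to second order. The classical theory of strictly hyperbolic systems \cite{LY} gives a local $C^2$ solution. This solution can be continued as long as its $C^2$ norm stays bounded and its values stay in a compact subset of $\{|\theta|<H<H_0\}$. We work on an interval of existence on which $H<H_0$.

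Since $\Theta\ge0$, we have $r,s\ge H(q_\eps)$, and so $|\theta|\le H-H(q_\eps)$. The formula $y=\int_0^z(\rho u)^{-1}dz'$ turns the solution into a flow in the nozzle, because $y_x=\tan\theta$ and $y(0,m)=1$. In particular $\int_0^m((\rho u)^{-1}-1)\,dz=\ell^4$. By \eqref{size},
\begin{equation}\label{flux}
\min_zH(x,z)\lesssim\ell(x)^3\lesssim\max_zH(x,z).
\end{equation}

\subsection{Derivatives along reflected characteristics}

Define
\[
a=\frac{r_\varphi}{\sqrt\beta},\qquad b=\frac{s_\varphi}{\sqrt\beta},\qquad a_1=\frac{a_\varphi}{\sqrt\beta},\qquad b_1=\frac{b_\varphi}{\sqrt\beta}.
\]
By \eqref{rs} and \eqref{frame},
\begin{equation}\label{rz}
r_z=\Big(1+\frac{\beta\tan\theta}\rho\Big)\frac a{\sqrt\beta},\qquad s_z=-\Big(1-\frac{\beta\tan\theta}\rho\Big)\frac b{\sqrt\beta}.
\end{equation}

From any point, follow a characteristic of either family backward, changing family at the axis and at the wall. After finitely many reflections this path reaches $x=0$. Let $x_1<x_2<\cdots$ be the abscissas at which it meets the wall, and write $\ell_j=\ell(x_j)$. Put $(U,U_1)=(a,a_1)$ on its $D_-$ arcs and $(U,U_1)=(b,b_1)$ on its $D_+$ arcs. A dot denotes the corresponding derivative $D_\mp$.

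\begin{lemma}\label{transport}
The functions $U$ and $U_1$ vanish at $x=0$ and are continuous at reflections on the axis. Between reflections,
\begin{equation}\label{ric}
\dot U=-kU^2,\qquad\dot U_1=-3kUU_1+\tfrac12\big(k\beta'/\beta-k'\big)(a+b)U^2 .
\end{equation}
At the wall, in the direction of increasing $x$, $U$ jumps by $[U]=2\omega/(q\sqrt\beta)$. If $H\asymp\ell^3$, then also
\begin{equation}\label{jump}
|[U_1]|\lesssim\ell|F'''|+\ell|F'|\,|F''|^2+\ell^{-5/2}|F''|\,(|a|+|b|),
\end{equation}
and there is $d>0$, independent of $\eps$ and of the path, such that
\begin{equation}\label{space}
x_j-x_{j-1}\ge d\ell_j\qquad(j\ge2).
\end{equation}
\end{lemma}

\begin{proof}
Differentiating $D_-r=0$ gives $D_-r_\varphi=(\beta'/\beta)H_\varphi r_\varphi$. Since $2H_\varphi=r_\varphi+s_\varphi$ and $D_-H=s_\varphi$, we obtain Lax's equation $D_-a=-ka^2$. Differentiating it and using $\beta a_\psi=a_\varphi+ka^2$, we get
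\[
D_-a_\varphi=\Big(\frac{\beta'}\beta H_\varphi-2ka\Big)a_\varphi+\Big(\frac{k\beta'}\beta-k'\Big)H_\varphi a^2 .
\]
As usual for a $C^2$ solution, this holds along each characteristic. It gives the equation for $a_1$. The computation for $b$ and $b_1$ is symmetric.

The initial state is constant, so $U=U_1=0$ at $x=0$. We have $a-b=2\theta_\varphi/\sqrt\beta$ and $a_1-b_1=(a-b)_\varphi/\sqrt\beta$. Here $\theta_\varphi=0$ on the axis and $\theta_\varphi=\omega/q$ on the wall. This gives the reflection rules. Estimate \eqref{jump} follows because $|(q^{-1}\beta^{-1/2})'|\lesssim H^{-5/6}$ and $2H_\varphi=\sqrt\beta\,(a+b)$.

Between $x_{j-1}$ and $x_j$ the path crosses the strip twice, so $\int_{x_{j-1}}^{x_j}dx/\ell\gtrsim1$. Since $|\ell'|\lesssim1$, this implies \eqref{space}.
\end{proof}

\begin{proposition}\label{supest}
There is $L_1>0$ such that, for all small $\eps$, the solution of \eqref{rs}, \eqref{data} exists for $0\le x\le L_1$ and satisfies
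\begin{equation}\label{est}
H\asymp\ell^3,\qquad-\ell^{7/2}\le a,b\le C\ell^{5/2},\qquad|a_1|+|b_1|\lesssim\ell^2 .
\end{equation}
\end{proposition}

\begin{proof}
It suffices to prove \eqref{est} a priori, with constants independent of the interval of existence. Indeed, for small $L_1$ and $\eps$ the estimates give $H\le H_0/2$ and a $C^2$ bound, so the solution can be continued. Recall that $\ell$ is increasing.

\medskip\noindent\textbf{Case (D1).}
Here $[U]\ge0$, so $a,b\ge0$ by \eqref{ric}.

\emph{Step 1. The size of $H$.} By \eqref{rz}, $r_z\ge0\ge s_z$, and hence $0\le\theta\le\Theta$. Let $h(x)$ be the common value of $H$, $r$ and $s$ at $(x,0)$. Then
\[
h/2\le r/2\le H=s+\theta\le h+\Theta .
\]
By \eqref{flux}, $h\lesssim\ell^3$. Since $\Theta\lesssim\ell^3$, it follows that $H\lesssim\ell^3$.

For the lower bound, follow the $D_-$ characteristic backward from $(x,0)$ until it meets the wall or the initial line, at the abscissa $x'$. Along it $H\le r=h(x)$, so $x-x'\lesssim h(x)^{1/3}$. At its end, $r$ is maximal over the section $x'$. Hence $h(x)\ge\max_zH(x',z)\gtrsim\ell(x')^3$. Therefore
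\[
\ell(x)\le\ell(x')+C(x-x')\lesssim h(x)^{1/3},
\]
and $H\asymp\ell^3$.

\emph{Step 2. First derivatives.} Before $x_1$ we have $U=0$. Between $x_{j-1}$ and $x_j$, either $U=0$ or $1/U$ increases at the rate $k\gtrsim\ell_j^{-7/2}$. By \eqref{space}, $U\lesssim\ell_j^{5/2}$ on arrival at $x_j$, whatever its earlier values were. The jump at $x_j$ is $O(\ell_j^{1/2}F''(x_j))=O(\ell_j^{5/2})$. After it, $U$ does not increase until the next visit to the wall. Thus $a,b\lesssim\ell^{5/2}$.

\emph{Step 3. Second derivatives.} By \eqref{ric} and \eqref{size}, the derivative of $|U_1|$ between reflections is at most $kU(C\ell^2-3|U_1|)$. At the endpoint $x$ of the path, \eqref{jump} therefore gives
\begin{equation}\label{sum}
|U_1|\lesssim\ell(x)^2+\sum_j\big(\ell_j|F'''(x_j)|+F''(x_j)\big).
\end{equation}
By Lemma \ref{wall}(ii), the term $j=1$ is $O(\ell(x)^2)$. For $j\ge2$ the intervals $J_j=[x_j-d\ell_j,x_j]\subset[0,x]$ do not overlap, and
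\[
F''(x_j)\le\frac1{|J_j|}\int_{J_j}F''+\int_{J_j}|F'''| .
\]
The bound for $|F'''(t)|$ in Lemma \ref{wall}(ii) decreases in $t$. So the sum over $j\ge2$ in \eqref{sum} is at most a constant times
\[
\int_0^x\sqrt{\frac{F(x)}{xt}}\,dt+\int_0^x\frac{F''}\ell\,dt
=2\sqrt{F(x)}+\frac{F'(x)}{\ell(x)}+\int_0^x\frac{F'\ell'}{\ell^2}\,dt\lesssim\ell(x)^2 .
\]
Here we used $\ell'\lesssim1$ and $F'/\ell^2=2(\ell^2)'$. This proves \eqref{est}.

\medskip\noindent\textbf{Case (D2).}
Now $F''$ may change sign, but $|F^{(i)}|\lesssim\ell^{31/8}$ for $i=1,2,3$. Assume that
\begin{equation}\label{boot}
-\ell^{7/2}\le a,b\le\ell^{13/4}
\end{equation}
up to some section. This holds strictly at $x=0$. We show that it improves itself when $\ell$ is small.

By \eqref{rz}, $|\partial_zH^{5/6}|\lesssim\ell^{13/4}$, which is much smaller than $\ell^{5/2}$. So \eqref{flux} gives $H\asymp\ell^3$. Then $-kU\le C$, and by \eqref{ric} the derivative of $|U_1|$ is at most $C|U_1|+C\ell^{13/4}$. By \eqref{jump}, the jump of $U_1$ at $x_j$ is $O(\ell_j^{17/4})$. By \eqref{space}, $\sum_j\ell_j\lesssim1$. Gronwall's inequality yields
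\[
|a_1|+|b_1|\lesssim\ell^{13/4}.
\]

From $\beta a_\psi=a_\varphi+ka^2$, its analogue for $b$, and \eqref{frame}, we get $|a_z|+|b_z|\lesssim\ell^{15/4}$. On each section, $a$ and $b$ therefore differ from their common value on the axis by $O(\ell^{15/4})$. On the other hand,
\[
\int_0^m(r_z-s_z)\,dz=2\Theta\in[0,C\ell^{31/8}].
\]
By \eqref{rz}, the integrand is a combination of $a$ and $b$ with positive weights comparable to $\ell^{1/2}$. Hence
\[
-C\ell^{15/4}\le a,b\le C\ell^{27/8}.
\]
For small $L_1$ and $\eps$ this is strictly better than \eqref{boot}. So \eqref{boot} persists, and \eqref{est} follows.
\end{proof}

\subsection{Existence of the sonic-supersonic flow}

\begin{theorem}\label{supthm}
For small $l_+$ there are an outlet and a function $\varphi\in C^{2,1}(\overline\Omega_+)$ satisfying the conditions of \eqref{P} that concern $\overline\Omega_+$. Moreover,
\begin{equation}\label{limit}
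q-1\asymp\sqrt F,\quad|\theta|\lesssim F^{3/4},\quad|\nabla^2\varphi|\lesssim F^{1/4},\quad|\theta_\varphi|\lesssim\sqrt F,\quad q_\varphi\ge-C\sqrt F .
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{est}, $-C\ell^3\le r_\varphi\le C\ell^2$ and $r_{\varphi\varphi}=\beta a_1-kH_\varphi a=O(\ell)$. The same bounds hold for $s$. Since $r_\psi=r_\varphi/\beta$ and $s_\psi=-s_\varphi/\beta$, we get
\[
|\partial_\varphi^i\partial_\psi^jH|+|\partial_\varphi^i\partial_\psi^j\theta|\lesssim\ell^{3-i}\qquad(i+j\le2).
\]
We have $dq/dH\asymp H^{-1/3}$ and $d^2q/dH^2=O(H^{-4/3})$. It follows that $|\partial_\varphi^i\partial_\psi^j(q-1)|\lesssim\ell^{2-i}$ for $i+j\le2$, and that $q_\varphi\ge-C\ell^2$.

The velocities are thus bounded in $C^2$ on $\{0\le x\le L_1,\ 0\le y\le f(x)\}$. A subsequence converges in $C^1$ as $\eps\to0$. The limit is a $C^{1,1}$ irrotational velocity field satisfying \eqref{pot}, the slip conditions and \eqref{limit}, and it equals $(1,0)$ on the throat.

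The level curves of its potential satisfy $dx/dy=-\tan\theta=O(x^3)$. For small $l_+$, the one through $(l_+,f(l_+))$ reaches the axis within $0<x<L_1$. We take it as the outlet.
\end{proof}

\subsection{Uniqueness of the sonic-supersonic flow}

\begin{theorem}\label{uniq}
Every solution of \eqref{P} has the same outlet as the flow of Theorem \ref{supthm} and coincides with that flow in $\Omega_+$.
\end{theorem}

\begin{proof}
Bars denote the flow of Theorem \ref{supthm}.

\emph{Step 1. Near the throat.} For small $x$ both velocities are close to $(1,0)$. So each flow can be written in its own coordinates $(x,z)$, with $0\le z\le1$. Put
\[
P=\int_1^q\rho q\,dq\ge0,\qquad T=\tan\theta,\qquad V=(P,T),\qquad\mathcal S(V)=q(P)\sqrt{1+T^2}.
\]
The function $\mathcal S$ is smooth near $0$, and $D\mathcal S=(1/(\rho u),v)$. Also $q''(P)=(M^2-1)/(\rho^2q^3)$, so $q''(0)=0$ and $q'''(0)=\gamma+1$. Conservation of mass and of vertical momentum read
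\[
\partial_x\mathcal S_P(V)=T_z,\qquad\partial_x\mathcal S_T(V)=P_z .
\]
Let $w=(w_1,w_2)=V-\bar V$ and $V_t=\bar V+tw$. The relative entropy is
\[
E=\mathcal S(\bar V)-\mathcal S(V)+D\mathcal S(V)\cdot w=\int_0^1t\,D^2\mathcal S(V_t)[w,w]\,dt .
\]
Since $V$ is locally Lipschitz, we have almost everywhere
\begin{equation}\label{rel}
\begin{split}
E_x-(w_1w_2)_z&=-\bar V_x\cdot\big(D\mathcal S(V)-D\mathcal S(\bar V)-D^2\mathcal S(\bar V)w\big)\\
&=-\int_0^1(1-t)\,D^3\mathcal S(V_t)[\bar V_x,w,w]\,dt .
\end{split}
\end{equation}

By \eqref{limit}, $|\bar T|\lesssim\bar P^{3/2}$, $|\bar T_x|\lesssim\bar P$ and $-C\bar P\le\bar P_x\le C$. At $V_t$ we have
\[
\mathcal S_{PP}\gtrsim(1-t)\bar P,\qquad\mathcal S_{TT}\gtrsim1,\qquad\mathcal S_{PPP}>0,\qquad|\mathcal S_{PT}|+|\mathcal S_{PPT}|\lesssim|\bar T|+|w_2| .
\]
As $x\to0$, $(|\bar T|+|w_2|)|w_1w_2|=o(1)(\bar Pw_1^2+w_2^2)$. Hence $E\gtrsim\bar Pw_1^2+w_2^2$ for small $x$.

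In \eqref{rel}, the term $-\mathcal S_{PPP}\bar P_xw_1^2$ is at most $C\bar Pw_1^2$, by the one-sided bound on $\bar P_x$. All other terms are $O(\bar Pw_1^2+w_2^2)$. Thus
\[
E_x\le(w_1w_2)_z+CE .
\]
The function $w$ is continuous up to the boundary, $w=0$ at $x=0$, and $w_2=0$ at $z=0$ and $z=1$. Integrating over interior rectangles and passing to the limit, we get
\[
\int_0^1E(x,z)\,dz\le C\int_0^x\!\!\int_0^1E\,dz\,dx' .
\]
So $E=0$, and the two flows agree near the throat.

\emph{Step 2. Away from the throat.} For each flow, $(\varphi,\psi)$ has positive Jacobian and maps $\partial\Omega_+$ bijectively onto the boundary of a rectangle $[0,C_{\rm out}]\times[0,1]$. We compare the flows on the intersection of the two rectangles. Suppose that they agree for $\varphi\le\varphi_1$, where $\varphi_1>0$. Just beyond $\varphi_1$ both are uniformly supersonic. Put $e(\varphi)=\max_\psi(|r-\bar r|+|s-\bar s|)$.

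Along the characteristics of the unbarred flow,
\[
D_-(r-\bar r)=(\beta-\bar\beta)\bar r_\psi=O(e),\qquad D_+(s-\bar s)=(\bar\beta-\beta)\bar s_\psi=O(e).
\]
The abscissa on the wall satisfies $X'=\cos\theta/q$. So on the wall $|\theta-\bar\theta|\lesssim|X-\bar X|\lesssim\int_{\varphi_1}^\varphi e$. On a short interval each characteristic is reflected at most once. Hence $e(\varphi)\lesssim\int_{\varphi_1}^\varphi e$ there, and $e=0$.

By continuation the flows agree on the common rectangle. Since $X$ is strictly increasing and $X(C_{\rm out})=l_+$, the two rectangles coincide. So do the outlets and the flows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Join the flows of Theorems \ref{subthm} and \ref{supthm}. Each is $C^{2,1}$ up to the throat, where both have $\varphi=0$, $\nabla\varphi=(1,0)$ and $\nabla^2\varphi=0$. The joined function is therefore $C^{2,1}$ across the throat. It is a smooth nondegenerate solution of \eqref{P} with $|\nabla^2\varphi|\lesssim F^{1/4}$ near the throat. Uniqueness follows from Theorems \ref{subthm} and \ref{uniq}.
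\end{proof}

\begin{thebibliography}{99}

\bibitem{Bers} L. Bers, \emph{Mathematical Aspects of Subsonic and Transonic Gas Dynamics}, Wiley, New York, 1958.

\bibitem{Daf} C. M. Dafermos, The second law of thermodynamics and stability, \emph{Arch. Rational Mech. Anal.} 70 (1979), 167--179.

\bibitem{DiP} R. J. DiPerna, Uniqueness of solutions to hyperbolic conservation laws, \emph{Indiana Univ. Math. J.} 28 (1979), 137--188.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{KTS} A. N. Kraiko, N. I. Tillyaeva and T. V. Shamardina, Plane-parallel and axisymmetric flows with a straight sonic line (in Russian), \emph{Zh. Vychisl. Mat. Mat. Fiz.} 59 (2019), 649--669.

\bibitem{Lax} P. D. Lax, Development of singularities of solutions of nonlinear hyperbolic partial differential equations, \emph{J. Math. Phys.} 5 (1964), 611--613.

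\bibitem{LY} T.-T. Li and W.-C. Yu, \emph{Boundary Value Problems for Quasilinear Hyperbolic Systems}, Duke University Mathematics Series V, 1985.

\bibitem{Lieb} G. M. Lieberman, Boundary regularity for solutions of degenerate elliptic equations, \emph{Nonlinear Anal.} 12 (1988), 1203--1219.

\bibitem{Ovs} L. V. Ovsiannikov, Gas flow with straight transition line, \emph{Prikl. Mat. Mekh.} 13 (1949); English translation, NACA Technical Memorandum 1295, 1951.

\bibitem{W22} C. Wang, Global smooth sonic-supersonic flows in a class of critical nozzles, \emph{SIAM J. Math. Anal.} 54 (2022).

\bibitem{WX} C. Wang and Z. Xin, Smooth transonic flows in de Laval nozzles, arXiv:1304.2473.

\bibitem{WX15} C. Wang and Z. Xin, Global smooth supersonic flows in infinite expanding nozzles, \emph{SIAM J. Math. Anal.} 47 (2015); arXiv:1410.3937.

\bibitem{WX16} C. Wang and Z. Xin, On sonic curves of smooth subsonic-sonic and transonic flows, \emph{SIAM J. Math. Anal.} 48 (2016).

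\bibitem{WX19} C. Wang and Z. Xin, Smooth transonic flows of Meyer type in de Laval nozzles, \emph{Arch. Ration. Mech. Anal.} 232 (2019).

\bibitem{WX21} C. Wang and Z. Xin, Regular subsonic-sonic flows in general nozzles, \emph{Adv. Math.} 380 (2021).

\bibitem{WengXin} S. Weng and Z. Xin, Smooth transonic flows with nonzero vorticity to a quasi two dimensional steady Euler flow model, arXiv:2309.07468.

\end{thebibliography}

\end{document}
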